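# Quasi-solitons with extensive mass in the 1D Bose gas at arbitrary-strength repulsion

Claude

*Autonomous unpublished manuscript*

## Abstract

Density depletions built from Lieb-Liniger hole states in a momentum window $\Delta k$ have so far been found to disperse in a time of order $\Delta k^{-2}$. At every finite repulsion, we construct depletions of comparable depth and width that live for a time of order $N\Delta k^{-2}$, where $N$ is the particle number. They spread like a free particle whose mass is proportional to that of the whole gas, and we compute this mass. For sufficiently narrow central windows, we prove that no choice of amplitudes or hole number improves this order. We also construct single subsonic depletions that circle the ring a diverging number of times. The proofs rest on estimates of Slavnov's determinant that are uniform in the number of holes.

## 1 Introduction

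A classical dark soliton is a density depletion that travels without changing shape. In the Lieb-Liniger gas [2], its natural counterparts are the Type II, or hole, excitations, which share its dispersion relation at weak coupling [3]. Hole eigenstates have uniform density, so a localized depletion requires a superposition, whose components then dephase.

Such superpositions have been studied with equal weights [4], Gaussian weights [5,6] and several holes [7]. Their spreading has been described by an effective mass [5] and, semiclassically, by an average over soliton velocities [8]. Sarvi, Vianello and Caux [1] prolonged the lifetime by confining the holes to $w$ consecutive quantum numbers, that is, to a window $\Delta k=2\pi w/L$ on a ring of length $L$. Their depletions have depth of order $\Delta k$, width of order $1/\Delta k$ and lifetime
$$\tau\sim\frac1{|\omega''|\,\Delta k^2},\tag{1}$$
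where $\omega$ is the hole dispersion. Adding a few holes gave a further factor of two to three in their numerics. For $w\sim\sqrt N$, a moving depletion survives about one trip around the ring.

Here we show that the curvature $\omega''$ need not limit the lifetime. For any finite repulsion and $1\ll w\ll N^{2/3}$, with the same order of depth and width as in [1], we obtain:

- standing depletions with lifetime of order $N/\Delta k^2$, together with their decay law (Theorem 1);
- single moving depletions with lifetime at least of order $w/\Delta k^2$, at all but finitely many subsonic velocities (Theorem 2).

Theorem 3 shows that $N/\Delta k^2$ is optimal among all superpositions of hole states in a central window with $w^2\log N\ll N$.

The starting idea comes from impenetrable bosons, where standing waves of free fermions give stationary dips. This was observed by Girardeau and Wright [9] and developed in [10,11]. At finite repulsion the underlying degeneracy is lifted, and the density operator moves arbitrarily many particles at once. Our contribution is to control both effects. Large-volume form factor asymptotics for a fixed number of excitations were derived in [14], and the appearance of the dressed charge at small momentum is known (see [15]). We need estimates for a diverging number of holes.

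Sec. 2 sets up the model and states two lemmas, proved in the appendices. Sec. 3 constructs the wavepackets, Sec. 4 determines their lifetime, and Sec. 5 compares the resulting scalings with (1).

## 2 Preliminaries

### 2.1 The Lieb-Liniger model

With $\hbar=2m=1$ and $0<c<\infty$, the Hamiltonian is
$$H=-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l).$$
Call the numbers $I\in\mathbb Z+\frac{N+1}2$ *slots*, and put $p_I=2\pi I/L$. An eigenstate occupies $N$ distinct slots, and its rapidities solve
$$L\lambda_j+\sum_l\theta(\lambda_j-\lambda_l)=2\pi I_j,\qquad \theta(u)=2\arctan(u/c).$$
Its energy is $\sum\lambda_j^2$ and its momentum is $\sum p_{I_j}$. For $x_1<\dots<x_N$ its wavefunction is
$$\chi_\lambda=\sum_{\pi\in S_N}\operatorname{sgn}\pi\,\exp\Big[i\sum_j\lambda_{\pi(j)}x_j+\frac i2\sum_{j<l}\theta(\lambda_{\pi(l)}-\lambda_{\pi(j)})\Big].$$
We normalize by positive factors, so the order of the rapidities fixes the sign of a state.

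We let $N\to\infty$ at fixed $c$, with $\rho_0=N/L$ tending to a positive constant. Let $K=\theta'$ and let $\lambda_F$ be the Fermi rapidity. Define
$$f^{\rm dr}(u)=f(u)+\int_{-\lambda_F}^{\lambda_F}\frac{d\alpha}{2\pi}K(u-\alpha)f^{\rm dr}(\alpha),$$
$$Z=1^{\rm dr},\qquad V=(2u)^{\rm dr}/Z,\qquad R(\cdot,\alpha)=[K(\cdot-\alpha)/2\pi]^{\rm dr}.$$
Let $\lambda(p)$ be the inverse of $p(u)=\int_0^uZ$, so that $\lambda(\pi\rho_0)=\lambda_F$. The hole velocity is $v(p)=V(\lambda(p))$ and the sound velocity is $v_s=V(\lambda_F)$.

### 2.2 Hole states in a window

Fix $N+n$ consecutive slots $\mathcal S$ containing the ground-state slots. Fix a window $\mathcal W\subset\mathcal S$ of $w=o(N)$ consecutive slots, whose center momentum $p_0$ converges to a point of $(-\pi\rho_0,\pi\rho_0)$. The window is *central* if $p_0\to0$. Write $Z_0=Z(\lambda(p_0))$.

An *$n$-hole state* occupies all of $\mathcal S$ except $n$ slots of $\mathcal W$. This includes the states of [1], where the displaced particles sit at the right Fermi edge.

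To interpolate between such states we use *fillings*: functions $\nu:\mathcal S\to[0,1]$ that equal 1 outside $\mathcal W$ and sum to $N$. Two fillings are *$\eta$-close* if
$$\Big|\sum_I(\nu'_I-\nu_I)g(p_I)\Big|\le\eta\|g\|_{C^3}\quad\text{for all }g,$$
with the norm taken on a fixed interval containing the sea.

Below, $C$ and the constants in $O(\cdot)$ depend only on $c$ and the limits of $\rho_0$ and $p_0$.

### 2.3 Energies and density matrix elements

**Lemma 1.** *The energy and rapidities extend to smooth functions $E(\nu)$ and $\lambda_\nu(p)$ of the filling. There are functions $v_\nu,a_\nu,b_\nu$ such that*
$$\frac{\partial E}{\partial\nu_J}-\frac{\partial E}{\partial\nu_I}=\int_{p_I}^{p_J}v_\nu\,dp,\qquad \frac{\partial\lambda_\nu(p)}{\partial\nu_I}=\frac{a_\nu(p,p_I)}L,\qquad\frac{\partial v_\nu(p)}{\partial\nu_I}=\frac{b_\nu(p,p_I)}L.$$
*The functions $\lambda_\nu,v_\nu,a_\nu,b_\nu$ converge with all derivatives, on compact sets and uniformly in $\nu$, to $\lambda$, $v$ and limits $a,b$. Moreover $v'(0)>0$, and*
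$$\kappa:=\partial_{p'}b(0,p')\big|_{p'=0}=\frac{4\pi}{Z(0)^2}\Big[V'(0)R(0,0)+v_sR(0,\lambda_F)^2\Big]>0.\tag{2}$$

With $\nu_r=(1-r)\nu+r\nu'$, it follows that
$$v_{\nu'}(p)-v_\nu(p)=\frac1L\int_0^1dr\sum_I(\nu'_I-\nu_I)\,b_{\nu_r}(p,p_I).\tag{3}$$
If $\nu'$ arises from $\nu$ by moving one particle from $I$ to $J$, with $k=p_J-p_I$, the phase velocity of the move is
$$\frac{\Delta E}k=\int_0^1dr\,\frac1k\int_{p_I}^{p_J}v_{\nu_r}(p)\,dp.\tag{4}$$

**Lemma 2.** *Let $\nu\ne\nu'$ be $\eta$-close $n$-hole states, where $\eta\ge\Delta k$ and $\eta\log N\to0$. Let $I_1,\dots,I_m$ be the slots occupied only in $\nu$, and $J_1,\dots,J_m$ those occupied only in $\nu'$. Then, uniformly in $m$,*
$$|\langle\nu|\hat\rho(0)|\nu'\rangle|\le\frac CL\sum_{\pi\in S_m}\sum_{a=1}^m\prod_{b\ne a}\frac{C\eta}{|I_b-J_{\pi(b)}|}.\tag{5}$$
*If $m=1$ and $J_1$ takes the place of $I_1$ in the list of slots, then*
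$$\langle\nu|\hat\rho(0)|\nu'\rangle=\frac{Z_0}L\big[1+o(1)+O(\eta^2w)\big].\tag{6}$$

## 3 Paired-hole wavepackets

### 3.1 The Tonks-Girardeau regime

At $c=\infty$ the slots $\pm I$ are degenerate. Put one fermion in the odd combination of each of $n$ such pairs, with momentum separations $k_j$. The density is then stationary and equal to $\rho_0-L^{-1}\sum_j\cos k_jx$, as in [9].

To first order in $1/c$, the Bethe equations give
$$E=\Big(1-\frac{4\rho_0}c\Big)\sum_jp_{I_j}^2+\frac{4P^2}{cL}.$$
The degeneracy is lifted through the total momentum $P$. This suggests keeping the pairs but restricting the spread of $P$.

### 3.2 Wavepackets at finite $c$

Until the end of Sec. 4.2, assume
$$w\to\infty,\qquad w^3/N^2\to0.\tag{7}$$
A *pairing* is a set of $n\ge w/8$ disjoint pairs $I_j^-<I_j^+$ in $\mathcal W$, with distinct lengths $d_j=I_j^+-I_j^-$ and midpoint momenta $p_0+O(\Delta k^2+1/L)$. Put $k_j=2\pi d_j/L$.

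For $\sigma\in\{\pm1\}^n$, let $|\sigma\rangle$ occupy the unpaired slots of $\mathcal S$, followed in the list by $I_1^{\sigma_1},\dots,I_n^{\sigma_n}$. Up to a constant, its momentum is $P_\sigma=\frac12\sum_j\sigma_jk_j$.

Fix a large number $M$, independent of $N$, and call $\sigma$ *admissible* if $|P_\sigma|\le M\Delta k$. Our wavepacket has staggered, uniform amplitudes on the $\mathcal N$ admissible configurations:
$$|\Psi\rangle=\frac1{\sqrt{\mathcal N}}\sum_{\sigma\ \rm admissible}\sigma_1\cdots\sigma_n\,|\sigma\rangle.\tag{8}$$
Let $v_j(\sigma)$ be the phase velocity (4) of flipping $\sigma_j$, and let $\langle\cdot\rangle$ be the average over admissible $\sigma$. Constants in $O(\cdot)$ do not depend on $M$, while $o(1)$ terms may.

**Proposition.** *With $D=Z_0n/L$, the density of (8) satisfies, uniformly in $x$ and $t$,*
$$\rho(x,t)=\rho_0-D\Big[\frac1n\sum_{j=1}^n\big\langle\cos k_j\big(x-v_j(\sigma)t\big)\big\rangle+O(M^{-1})+o(1)\Big].\tag{9}$$

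*Proof.* **1. Momentum distribution.** For independent uniform signs, $P_\sigma$ has variance $\varsigma^2\ge n\Delta k^2/C$, and each summand is at most $\Delta k$. By the Berry-Esseen theorem, its distribution function is within $C\Delta k/\varsigma$ of the Gaussian one.

Since $M\Delta k/\varsigma\to0$, a subinterval of $[-M\Delta k,M\Delta k]$ of length $\ell$ has probability $[\ell+O(\Delta k)]/(\sqrt{2\pi}\,\varsigma)$. So among admissible $\sigma$, the distribution function of $P_\sigma/(M\Delta k)$ is within $O(1/M)$ of the uniform one on $[-1,1]$. In particular, for all but a fraction $O(1/M)$ of them, every single flip is again admissible.

**2. Closeness.** Let $\nu_*$ be the filling equal to $\frac12$ on paired slots and 1 on the others. Taylor expansion about the midpoints gives
$$g(p_{I_j^+})-g(p_{I_j^-})=k_jg'(p_0)+O(\Delta k^3+\Delta k/L)\|g\|_{C^3}.$$
By (7), $n\Delta k^2\to0$. Therefore
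$$\sum_I(\nu_\sigma-\nu_*)_I\,g(p_I)=P_\sigma g'(p_0)+o(\Delta k)\|g\|_{C^3}.\tag{10}$$
Any two admissible states are thus $\eta$-close with $\eta=(2M+1)\Delta k$, however many signs differ. Both $\eta\log N$ and $\eta^2w$ tend to zero.

**3. Single flips.** The diagonal terms of the density give $\rho_0$. By (6), step 1 and the staggered signs, the single flips give the cosine sum in (9), within the stated error.

**4. Multiple flips.** Fix $\sigma$ and put $\mathsf A_{jl}=C\eta/|I_j^{\sigma_j}-I_l^{-\sigma_l}|$, with $C$ as in (5). The row sums, column sums and trace of $\mathsf A$ are $O(\eta\log w)$, and $\sum_{jl}\mathsf A_{jl}^2=O(\eta^2n)$.

Each term of (5) is a permutation of the flipped pairs with one edge removed. It therefore consists of one path and a set of cycles. Dropping the condition that these be disjoint, the sum of (5) over all sets of at least two flips is at most
$$\frac CL\Big[\sum_{r\ge0}\sum_{j,l}(\mathsf A^r)_{jl}\,\exp\Big(\sum_{r\ge1}\frac{\operatorname{tr}\mathsf A^r}r\Big)-n\Big]=\frac nL\,O(\eta\log w+\eta^2n)=o(D).$$
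The subtracted $n$ counts the single flips, and we used $\operatorname{tr}\mathsf A^r\le\|\mathsf A\|^{r-2}\sum\mathsf A_{jl}^2$ for $r\ge2$. This is a bound on absolute values, so it holds at all times. $\square$

## 4 Wavepacket lifetime

For a threshold $0<\delta<1$, define the lifetime as the first time at which
$$\sup_x|\rho(x+v_gt,t)-\rho(x,0)|=\delta D,$$
where $v_g$ is the velocity of the depletion. This extends the central-point measure of [1] to the entire profile.

### 4.1 Standing wavepackets

Take $n$ even and $\mathcal S$ symmetric about zero. Pair each of the first $n$ positive slots with its negative. Then $w=2n+1$ and $d_j=2j$ for odd $N$, while $w=2n$ and $d_j=2j-1$ for even $N$.

**Theorem 1.** *Assume (7) and let*
$$\tau_0=\frac L{\kappa M\Delta k^2}.\tag{11}$$
*Uniformly in $x$ and for bounded $s=t/\tau_0$,*
$$\rho(x,t)=\rho_0-D\Big[\frac1n\sum_{j=1}^n\cos(k_jx)\operatorname{sinc}\frac{sk_j}{\Delta k}+O\Big(\frac{1+|s|}M\Big)+o(1)\Big].\tag{12}$$
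*For each threshold $\delta$ and sufficiently large fixed $M$, the lifetime is therefore of exact order $N/\Delta k^2$.*

*Proof.* The fillings between $\sigma$ and its flip satisfy (10) with $P_\sigma$ replaced by $P_\sigma+O(\Delta k)$. By (2) and (3), their velocity functions on the window are
$$v_{\nu_*}(p)+\frac{\kappa P_\sigma+O(\Delta k)}L.$$
The filling $\nu_*$ is symmetric, so $v_{\nu_*}$ is odd and drops out of (4) exactly. Hence
$$v_j(\sigma)=\frac{\kappa P_\sigma+O(\Delta k)}L,\qquad k_jv_j(\sigma)t=\frac{sk_j}{\Delta k}\,\frac{P_\sigma}{M\Delta k}+O(|s|/M).\tag{13}$$
Averaging with the distribution from step 1 of the Proposition turns (9) into (12).

The main term of (12) changes most at $x=0$, where it tends to $\operatorname{Si}(s)/s$, with $\operatorname{Si}(s)=\int_0^s\operatorname{sinc}$. This function is continuous, equals 1 at $s=0$ and tends to 0 as $s\to\infty$. Both bounds on the lifetime follow. $\square$

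Near the origin, the initial profile is $\rho_0-D\operatorname{sinc}(\Delta k\,x)$ with $D\simeq Z_0w/2L$. It is half as deep and half as wide as the one-hole staggered wavepacket in the same window.

Equation (13) is the velocity of a free particle of **mass $L/\kappa$**. At large $c$, (2) gives $\kappa\simeq8/c$, in agreement with Sec. 3.1.

At fixed $N$ the profile has a partner at $x=L/2$, which is a dip for odd $N$ and a bump for even $N$. In an equal superposition of the wavepackets for $N$ and $N+1$, with the same $n$ and $L$, the partners cancel. This leaves a single dip with the same decay law.

### 4.2 Moving wavepackets

We now obtain a single dip at fixed $N$, moving relative to the gas.

**Theorem 2.** *Assume (7), and that $v'$ does not vanish at the limit of $p_0$. There are a pairing with $n=\lfloor w/7\rfloor$ and a velocity $v_g=v(p_0)+o(1)$ such that, uniformly in $x$ and $t$,*
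$$\rho(x,t)=\rho_0-D\Big[\frac1{6n}\sum_{d=1}^{6n}\cos\frac{2\pi d(x-v_gt)}L+O\Big(\frac1M+\frac{\Delta k|t|}L\Big)+o(1)\Big].\tag{14}$$
*For sufficiently large fixed $M$, the lifetime is at least of order $L/\Delta k=2\pi w/\Delta k^2$.*

The function $v$ is analytic, nonconstant, and runs from $-v_s$ to $v_s$. The hypothesis therefore excludes at most finitely many subsonic velocities.

*Proof.* **1. Resonance.** Let $\nu_0$ be the filling that is constant on $\mathcal W$. Define $\bar p(k)$ by requiring the mean of $v_{\nu_0}$ over $[\bar p-k/2,\bar p+k/2]$ to equal $v_{\nu_0}(p_0)$. The implicit function theorem gives an even solution, with $\bar p=p_0+O(k^2)$ and $\bar p'=O(k)$.

The ideal ends of a pair of length $d$ are then $y(d)$ and $y(d)+d$, where
$$y(d)=\frac L{2\pi}\bar p\Big(\frac{2\pi d}L\Big)-\frac d2,\qquad y'(d)=-\frac12+o(1).$$

**2. Lengths.** Choose $d_j$ independently and uniformly from $\{6j-5,\dots,6j\}$. Apply Hoeffding's inequality at $n^2$ equally spaced points of the ring, and use the derivative bound $O(n^2/L)$ between them. With probability tending to one,
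$$\sup_x\Big|\sum_j\cos k_jx-\frac16\sum_{d=1}^{6n}\cos\frac{2\pi dx}L\Big|\le C\sqrt{n\log n}.$$
Fix such a choice.

**3. Disjointness.** Choose $I_j^-$ successively among the three slots in $[y(d_j),y(d_j)+3)$, and set $I_j^+=I_j^-+d_j$. These slots lie in $\mathcal W$ for large $N$.

A lower end cannot meet the upper end of another pair, since $d_j+d_l\ge8$. Two lower ends, or two upper ends, cannot meet if $|j-l|\ge2$, since then $|d_j-d_l|\ge7$. Pair $j-1$ excludes at most two of the three choices, so one always remains.

**4. Velocities.** Since $\nu_*-\nu_0$ is supported in $\mathcal W$ and sums to zero, (3) gives $\partial_p(v_{\nu_*}-v_{\nu_0})=O(w\Delta k/L)$. Thus $v_{\nu_*}-v_{\nu_0}$ varies by $O(\Delta k^3)=o(1/L)$ across the window.

By (3) and (10), the dependence on $\sigma$ contributes $O(M\Delta k/L)=o(1/L)$. Rounding to slots contributes $O(1/L)$. Hence $v_j(\sigma)=v_{\nu_*}(p_0)+O(1/L)$, and (9) gives (14) with $v_g=v_{\nu_*}(p_0)$. $\square$

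### 4.3 Arbitrary amplitudes

Let $\varphi$ be the symmetric triangular probability density on $[0,1]$.

**Theorem 3.** *Let the window be central, with $w\to\infty$ and $w^2\log N/N\to0$. Fix $\Lambda\ge1$ and put $T=\Lambda L/\Delta k^2$. Uniformly over $n\le w$, over normalized superpositions of $n$-hole states, and over $x_0$ and $v_g$,*
$$\Big|\int_0^T\frac{dt}T\,\varphi(t/T)\big[\rho(x_0+v_gt,t)-\rho_0\big]\Big|\le\big[C\Lambda^{-1/6}+o(1)\big]\Delta k.\tag{15}$$
*Consequently, a uniformly moving or standing depletion can retain a fixed fraction of the depth $\Delta k$ only for a time $O(N/\Delta k^2)$.*

*Proof.* The integral is the expectation of a Hermitian matrix with zero diagonal. Its entries are bounded by
$$|\langle\nu|\hat\rho(0)|\nu'\rangle|\,\Phi(T\Omega),\qquad\Omega=\Delta E-v_g\Delta P,\qquad\Phi(y)=\frac C{1+y^2}.$$
It suffices to bound its row sums. States differing by $m\le w$ moves are $m\Delta k$-close, so Lemma 2 applies to every entry.

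For a single move with momentum $k=2\pi d/L$ and midpoint $\bar p$, equations (2)–(4) give
$$\frac{\Delta E}k=v_\nu(\bar p)+\frac{\kappa k}{2L}+\frac{v_\nu''(\bar p)k^2}{24}+o\Big(\frac{\Delta k}L\Big)=v_\nu(\bar p)+o\Big(\frac1L\Big).\tag{16}$$
Also $v_\nu'\ge1/C$ on the window, and $T/L^2\to\infty$.

**1. Single moves.** Each matrix element is at most $C/L$. The midpoints lie on a lattice of spacing $\pi/L$. Choose the lattice point of the window that minimizes $|v_\nu-v_g|$. A move whose midpoint is $r\ne0$ steps away has $|\Omega|\ge|rd|/(CL^2)$. The sum of $\Phi$ over all such moves is $O(L^4/T^2)=o(1)$.

For $r=0$, put $y=k/\Delta k\in[-1,1]$. By (16), $T\Omega=\Lambda[Q(y)+o(1)]$, where $Q$ has degree at most three and its $y^2$ coefficient is $\kappa/2>0$. Hence $\max_{[-1,1]}|Q|\ge1/C$.

The Remez inequality states that, for such polynomials and measurable $X\subset[-1,1]$,
$$\max_{[-1,1]}|Q|\le(8/|X|)^3\sup_X|Q|.$$
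So the set where $|Q|\le\Lambda^{-1/2}$ has length at most $C\Lambda^{-1/6}$. It consists of at most three intervals, and outside it $\Phi\le C/\Lambda$ for large $N$. Single moves therefore contribute at most $C(w\Lambda^{-1/6}+1)/L$.

**2. Multiple moves.** In a term of (5), fix the $m-1$ moves with $b\ne a$ and perform them first. Apply (16) to the remaining move. For each signed length $d$, different positions give values of $\Omega$ separated by at least $1/(CL^2)\gg1/T$. The sum of $\Phi$ over this move is thus $O(w)$.

Summing over the other moves, and using $\sum_{I\ne J\in\mathcal W}|I-J|^{-1}\le Cw\log w$, gives at most
$$\frac{Cw}L\sum_{m\ge2}\frac{(Cm\,\Delta k\,w\log w)^{m-1}}{(m-1)!}=o(\Delta k),$$
because $m^{m-1}/(m-1)!\le e^m$ and $\Delta k\,w\log w\to0$. $\square$

## 5 Scaling with system size

Take $w\sim N^\alpha$ with $0<\alpha<2/3$. All three constructions below have width of order $N^{1-\alpha}$ and depth of order $N^{\alpha-1}$.

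| Construction | Order of lifetime | $\alpha=1/2$ | $\alpha\uparrow2/3$ |
|---|---|---|---|
| Selective summation [1] | $N^{2-2\alpha}$ | $N$ | $N^{2/3}$ |
| Moving, Theorem 2 (lower bound) | $N^{2-\alpha}$ | $N^{3/2}$ | $N^{4/3}$ |
| Standing, Theorem 1 | $N^{3-2\alpha}$ | $N^2$ | $N^{5/3}$ |

This range includes both protocols of [1]: $\alpha=1/2$ and the numerical choice $\alpha=\log_2(3/2)$. The moving depletion completes at least of order $N^{1-\alpha}$ circuits, even for $\alpha>1/2$, where (1) does not allow one. Theorem 3 shows that the last row is optimal for $\alpha<1/2$.

## 6 Conclusion

Sharing each hole between two resonant slots removes the dephasing due to the curvature of the Type II dispersion. For a symmetric window, what remains is the recoil of an extensive mass $L/\kappa$. This gains a factor of order $N$ in lifetime at every finite repulsion, and the positivity of $\kappa$ prevents any further gain in order in narrow central windows.

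The results are asymptotic at fixed $c$ and concern the mean density, in which the depletion is an interference pattern of many holes. As in [1], the depth vanishes as $N\to\infty$. We have not settled whether a depletion of finite depth and width can live indefinitely at finite $c$.

## Appendix A: Derivation of the energy estimates

We prove Lemma 1.

**Interpolation.** For nonnegative weights, consider the equations
$$L\lambda_I+\sum_J\nu_J\theta(\lambda_I-\lambda_J)=2\pi I,\qquad I\in\mathcal S.$$
The left side is a proper map with strictly diagonally dominant Jacobian. By Hadamard's global inverse theorem there is a unique solution, smooth in $\nu$. Put $E=\sum\nu_I\lambda_I^2$ and $d\nu=L^{-1}\sum\nu_I\delta_{p_I}$.

Omitting the subscript $\nu$, extend the solution to all $p$ and define an operator $\mathcal L$ by
$$p=\lambda(p)+\int\theta\big(\lambda(p)-\lambda(q)\big)\,d\nu(q),$$
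$$(\mathcal Lf)(p)=f(p)+\int K\big(\lambda(p)-\lambda(q)\big)\,[f(p)-f(q)]\,d\nu(q).$$
Here $1\le1/\lambda'\le1+2\rho_0/c$, and all derivatives of $\lambda$ are uniformly bounded.

The operator $\mathcal L$ is symmetric in $L^2(d\nu)$. Evaluating at an extremum gives $\sup|f|\le\sup|\mathcal Lf|$ on any compact interval containing the sea. The identity $f/\lambda'=\mathcal Lf+\int Kf\,d\nu$ then bounds $\mathcal L^{-1}$ uniformly on every $C^r$.

**Derivatives.** Define $v=\mathcal L^{-1}(2\lambda)$. Differentiation in $\nu_I$ gives, with $p'=p_I$,
$$\mathcal La=-\theta\big(\lambda-\lambda(p')\big),$$
$$\mathcal Lb=2a-K\big(\lambda-\lambda(p')\big)[v-v(p')]-\int K'\big(\lambda-\lambda(q)\big)[a-a(q,p')][v-v(q)]\,d\nu(q).$$
By the symmetry of $\mathcal L$, we have $\partial E/\partial\nu_I=e(p_I)$, where
$$e(p)=\lambda(p)^2+\int\theta\big(\lambda(p)-\lambda(q)\big)v(q)\,d\nu(q).$$
Thus $e'=\lambda'\,(2\lambda+\int Kv\,d\nu)=v$.

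**Convergence.** All these functions have uniformly bounded derivatives. The measure $d\nu$ tends to $dp/2\pi$ on $[-\pi\rho_0,\pi\rho_0]$, uniformly in $\nu$. The limiting equations have unique solutions by the same extremum argument, so Arzelà-Ascoli gives convergence. In the variable $u=\lambda(p)$ they are the equations of Sec. 2.1, and $\mathcal L^{-1}f=f^{\rm dr}/Z$.

**The constant $\kappa$.** In the limit, $a$ and $b$ are the responses to an infinitesimal point mass at rapidity $u'$. Put
$$A(u,u')=Z(u)a=-[\theta(\cdot-u')]^{\rm dr}(u),\qquad\text{so that}\qquad\partial_{u'}A=2\pi R.$$
The point mass shifts the observed rapidity, adds a term to the dressing equation, and shifts the two Fermi edges. Varying $V=(2u)^{\rm dr}/1^{\rm dr}$, these three effects give
$$Z(u)b=V'(u)A(u,u')+2\pi R(u,u')[V(u')-V(u)]+\sum_\pm R(u,\pm\lambda_F)\,[v_s\mp V(u)]\,A(\pm\lambda_F,u').$$
Applying $\partial_{p'}=Z(0)^{-1}\partial_{u'}$ at $u=u'=0$ yields (2).

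The Neumann series gives $R>0$. The odd function $(2u)^{\rm dr}$ solves, for $u\ge0$, an equation with nonnegative kernel $K(u-\alpha)-K(u+\alpha)$. It is therefore at least $2u$. So $V'(0)>0$ and $v_s>0$, which proves $\kappa>0$. $\square$

## Appendix B: Derivation of the density matrix elements

We prove Lemma 2. Write $\lambda_I=\lambda_\nu(p_I)$, $\mu_J=\lambda_{\nu'}(p_J)$ and $\epsilon=\eta\log N$. The counting function
$$z(u)=\frac1{2\pi}\Big[Lu+\sum_I\nu_I\theta(u-\lambda_I)\Big]$$
satisfies $z(\lambda_I)=I$ for every slot. On the real axis $L/2\pi\le z'\le CL$, and $z''=O(L)$ in a fixed strip around it. Let $\tilde z$ be the counting function of $\nu'$.

Lemma 1 and closeness give $\mu_I-\lambda_I=O(\eta/L)$ for $I\in\mathcal S$. The signed measure $\zeta=\sum\nu'_J\delta_{\mu_J}-\sum\nu_I\delta_{\lambda_I}$ therefore satisfies
$$\Big|\int g\,d\zeta\Big|\le C\eta\|g\|_{C^3}.\tag{B.1}$$
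In particular, $z-\tilde z$ and its derivative are $O(\eta)$.

### B.1 Slavnov's formula

Put $h(y)=\sqrt{y^2+c^2}$. For a Bethe state with slots $I_1,\dots,I_N$ and arbitrary $u_1,\dots,u_N$, Slavnov's formula [12,13] reads, in our normalization,
$$\int_{0<x_1<\dots<x_N<L}\overline{\chi_\lambda}\,\chi_u=e^{iL\sum_j(u_j-\lambda_j)/2}\,\Gamma\det G,\qquad \Gamma=\prod_{j,l}\frac{h(u_l-\lambda_j)}{\sqrt{h(\lambda_l-\lambda_j)h(u_l-u_j)}},$$
$$G_{jl}=K(y)\Big[\frac{c\sin\pi F_l}y-\cos\pi F_l\Big],\qquad y=u_l-\lambda_j,\quad F_l=z(u_l)-I_l.$$
This is the usual form, the Jacobian of the transfer-matrix eigenvalue $2\cos\pi(z(u)-N/2)\prod_jh(u-\lambda_j)/(u-\lambda_j)$ divided by a Cauchy determinant. At $u=\lambda$ it gives the Gaudin-Korepin norm.

As in [14], we differentiate a twisted scalar product. Set
$$S(\beta)=\langle\nu|e^{i\beta\sum_jx_j/L}|\nu'\rangle,$$
which corresponds to $u_J=\mu_J+\beta/L$. Orthogonality gives $S(0)=0$. If $k$ is the momentum of $\nu'$ minus that of $\nu$, translation invariance and $\int_0^Lxe^{ikx}dx=L/(ik)$ give
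$$\langle\nu|\hat\rho(0)|\nu'\rangle=kS'(0).\tag{B.2}$$
For $k=0$ both sides vanish, by particle number conservation.

Index the rows by the occupied slots of $\nu$ and the columns by those of $\nu'$. Redefining $F_J=z(u_J)-J$ changes only column signs, which turn the exponential prefactor into $e^{iN\beta/2}$.

For complex $|\beta|\le\eta$ we have $F_J=O(\eta)$. Using $cK(y)/y=2/y-yK(y)/c$, we obtain
$$\mathsf M_{IJ}:=\frac{G_{IJ}}{2\pi z'(\lambda_I)}=\mathsf C_{IJ}-\mathsf K_{IJ}+O(\eta/L),\tag{B.3}$$
$$\mathsf C_{IJ}=\frac{\sin\pi F_J}{\pi z'(\lambda_I)(u_J-\lambda_I)},\qquad\mathsf K_{IJ}=\frac{K(\lambda_I-\lambda_J)}{2\pi z'(\lambda_I)}.$$
Here $\mathsf C_{JJ}=1+O(\eta)$, and $\mathsf C_{IJ}=O(\eta/|I-J|)$ otherwise. Thus
$$\mathsf M_{IJ}=\delta_{IJ}-\mathsf K_{IJ}+\mathsf E_{IJ},\qquad|\mathsf E_{IJ}|\le\frac{C\eta}{1+|I-J|}.$$
The absolute row and column sums of $\mathsf E$ are $O(\epsilon)$. The entries of $\mathsf K$ are $O(1/L)$. Its row sums over the slots occupied in $\nu$ equal $1-L/2\pi z'(\lambda_I)$, which is bounded away from 1.

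### B.2 Eliminating the common slots

Let $\mathcal C$ be the set of slots occupied in both states. Let $\mathsf T(\beta)$ be the $m\times m$ Schur complement of the block $\mathsf M_{\mathcal C}$. The Neumann series expands $\mathsf T$ in products of $\mathsf K$ and $\mathsf E$, with intermediate indices in $\mathcal C$. Apart from $\mathsf E$ itself, there are three kinds.

- Products of $\mathsf K$ alone sum to a $\beta$-independent matrix $\mathsf T^0$ with entries $O(1/L)$.
- Products of two or more $\mathsf E$ alone sum to $O(\eta\epsilon/|I-J|)$, because
$$\sum_{H\in\mathcal S}\frac1{(1+|I-H|)(1+|H-J|)}\le\frac{C\log N}{1+|I-J|}.$$
- Mixed products sum to $O(\epsilon/L)$. To see this, bound the last $\mathsf K$ by $C/L$, the factors to its left by row sums, and those to its right by column sums.

Inside the window, $1/L\le\eta/|I-J|$. Therefore
$$\mathsf T_{IJ}(\beta)=\mathsf T^0_{IJ}+\mathsf C_{IJ}(\beta)+O(\eta\epsilon/|I-J|).$$
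Differentiate $\mathsf C$ directly, and apply Cauchy's estimate on $|\beta|\le\eta$ to the remainder. This gives
$$|\mathsf T_{IJ}(0)|\le\frac{C\eta}{|I-J|},\qquad\mathsf T'_{IJ}(0)=\frac{1+O(\epsilon)}{L(\lambda_J-\lambda_I)}.\tag{B.4}$$

### B.3 The prefactor

List the common slots first and in the same order in both states. Write $S=U(\beta)\det\mathsf T(\beta)$. We claim that
$$0<U(0)\le C,\qquad U(0)=1+O(\epsilon+\eta^2w).\tag{B.5}$$

The squared norm of $\chi_\lambda$ is $\det(1-\mathsf K)\prod_I2\pi z'(\lambda_I)$, with indices running over its occupied slots. The same holds for $\chi_\mu$ with $\tilde z$ and the corresponding matrix $\tilde{\mathsf K}=\mathsf K+O(\eta/L^2)$. Hence
$$U(0)=\Gamma\,\Big[\frac{\prod_Iz'(\lambda_I)}{\prod_J\tilde z'(\mu_J)}\Big]^{1/2}\frac{\det\mathsf M_{\mathcal C}}{\sqrt{\det(1-\mathsf K)\det(1-\tilde{\mathsf K})}}.$$

By (B.1), $\log\Gamma=-\frac12\iint\log h(u-u')\,d\zeta(u)\,d\zeta(u')=O(\eta^2)$. The bracket is $1+O(\eta)$, by (B.1) with $g=\log(z'/L)$ and because $\tilde z'/z'=1+O(\eta/L)$.

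The inverse of $1-\mathsf K_{\mathcal C}$ has bounded row sums. By the series for $\operatorname{tr}\log$, an entrywise perturbation $O(\epsilon/L)$ changes its determinant by a factor $1+O(\epsilon)$. This applies to $1-\tilde{\mathsf K}_{\mathcal C}$ and, by (B.3), to $\mathsf C_{\mathcal C}^{-1}\mathsf M_{\mathcal C}$. Restoring the $m$ remaining slots in either norm costs a factor $1+O(m/L)=1+O(\eta)$. So
$$U(0)=(1+O(\epsilon))\det\mathsf C_{\mathcal C}.$$
This determinant is positive, since $\mathsf C_{\mathcal C}$ is real and within $O(\epsilon)$ of the identity.

To estimate it we use near-orthogonality of its columns, in the manner of Clark's bases [16]. The function $e^{2\pi iz}$ has modulus below one in the upper half-plane and tends to zero at $i\infty$. For any slot $I_0$, the Herglotz expansion of $-\cot\pi(z-I_0)$ therefore gives
$$\sum_{\text{all slots }I}\frac1{z'(\lambda_I)(u-\lambda_I)(u'-\lambda_I)}=\pi\,\frac{\cot\pi(z(u)-I_0)-\cot\pi(z(u')-I_0)}{u'-u}.$$
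Put $\hat{\mathsf C}_{IJ}=\mathsf C_{IJ}\sqrt{z'(\lambda_I)/z'(\mu_J)}$, which changes $\det\mathsf C_{\mathcal C}$ by a factor $1+O(\eta)$. When $I$ runs over all slots, the identity shows that the columns of $\hat{\mathsf C}$ are unit vectors. Their mutual scalar products are
$$\mathsf Y_{JJ'}=\frac{\sin\pi(F_{J'}-F_J)}{\pi(\mu_{J'}-\mu_J)\sqrt{z'(\mu_J)z'(\mu_{J'})}}=O(\eta/L),$$
because $F_J=(z-\tilde z)(\mu_J)$.

Setting $\mathsf Y_{JJ}=0$, we get $\hat{\mathsf C}_{\mathcal C}^{\top}\hat{\mathsf C}_{\mathcal C}=1+\mathsf Y-\mathsf B$, where $\mathsf B\ge0$ collects the omitted rows. These rows lie in the window or outside $\mathcal S$, so
$$\operatorname{tr}\mathsf B\le C\eta^2\sum_{I\notin\mathcal C,\ J\in\mathcal C}(I-J)^{-2}\le C\eta^2(w+\log N).$$
Now $\det(1+\mathsf Y)=1+O(\eta)$, and
$$1-2\operatorname{tr}\mathsf B\le\frac{\det(1+\mathsf Y-\mathsf B)}{\det(1+\mathsf Y)}\le1.$$
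This proves (B.5).

### B.4 The matrix elements

Since $S(0)=0$ and $U(0)\ne0$, we have $\det\mathsf T(0)=0$. Then (B.2) becomes
$$\langle\nu|\hat\rho(0)|\nu'\rangle=k\,U(0)\,\partial_\beta\det\mathsf T\big|_{\beta=0}.$$

For $m=1$ we have $k/(\lambda_J-\lambda_I)=Z_0+o(1)$, and (B.4) and (B.5) give (6).

For general $m$, (B.4) bounds the derivative by $C^m\eta^{m-1}\sum_\pi\prod_b|I_b-J_{\pi(b)}|^{-1}$. In each term use
$$|k|\le\frac{2\pi}L\sum_a|I_a-J_{\pi(a)}|.$$
This cancels one denominator and gives (5). $\square$
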